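\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\phi{\varphi}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Alb{Alb}
\DeclareMathOperator\td{td}

\begin{document}

\title{Weierstrass flags and their density on irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $\pi:F\to X$ be the bundle of complete flags
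$$
   \xi=(0=S_0\subset S_1\subset\dots\subset S_n=T_x^*X)
$$
in its cotangent spaces. Local coordinates $z_1,\dots,z_n$ centered at $x$ are \emph{adapted} to $\xi$ if $dz_1,\dots,dz_j$ span $S_j$ for every $j$. We order $\N^n$ first by the total degree $|\alpha|$ and then lexicographically. The \emph{order} at $\xi$ of a non-zero section of a line bundle $M$ is the least exponent that occurs in its Taylor series in adapted coordinates. The orders of all non-zero global sections form a set
$$
   \Gamma(M,\xi)\subset\N^n
$$
with $h^0(X,M)$ elements. We call $\xi$ a \emph{Weierstrass flag} of $M$ if this set differs from the one at a general flag. The Weierstrass flags are the zeros of a Wronskian, and so they form a divisor $W(M)$ on $F$.

For $n=1$ these are the classical Weierstrass points. If $L$ is ample on a curve of positive genus, then the Weierstrass points of the multiples $kL$ are dense by a theorem of Olsen \cite{Ols72}. Mumford and Neeman \cite{Mum75,Nee84} showed that they are equidistributed for the Bergman measure, and Amini \cite{Ami14} found the non-Archimedean analogue.

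In higher dimension, Weierstrass loci were introduced by Ogawa \cite{Oga73} and Iitaka \cite{Iit79}. They are the loci where a jet evaluation map drops rank, and their expected codimension is usually large. Every flag over such a point is a Weierstrass flag, and passing to $F$ restores a divisor. The sets $\Gamma(kL,\xi)$ are also the ones that define the infinitesimal Okounkov bodies of Lazarsfeld and Musta\c t\u a \cite{LM09}. The results on curves rest on the description of Weierstrass points by a theta divisor in the Jacobian. No such description is available for $n\ge2$, and to our knowledge the following question has remained open:
\begin{quote}\it
   Does Olsen's density theorem extend to irregular varieties of arbitrary dimension?
\end{quote}
We show that it does, for almost all line bundles in every ample class. Open sets are taken in the classical topology, and tensor products of line bundles are often written additively.

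\begin{introthm}\label{density}
   Suppose that $q=h^0(X,\Omega^1_X)>0$, and let $L$ be an ample line bundle on $X$.
   \begin{itemize}
   \item[\rm(a)] For all $P\in\Pic^0(X)$ outside a pluripolar set, every non-empty open subset of $F$ meets $W(kL+P)$ for all large $k$.
   \item[\rm(b)] For almost all $P\in\Pic^0(X)$, every non-empty open subset of $F$ meets $W(k(L+P))$ for all large $k$.
   \end{itemize}
\end{introthm}

The assumption $q>0$ cannot be dropped (Example~\ref{regular}). No condition on the Albanese dimension or on the Kodaira dimension is needed, nor do we need to know the general order sets. The same conclusion holds along every analytic family of flags that the Albanese map does not contract (Theorem~\ref{general}).

The density comes from a lower bound in terms of a Bergman form. Choose a basis $\eta_1,\dots,\eta_q$ of $H^0(X,\Omega^1_X)$ with
\begin{equation}\label{normalization}
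   \frac{n}{L^n}\int_X i\,\eta_j\wedge\bar\eta_l\wedge c_1(L)^{n-1}=\delta_{jl}\,,
   \qquad\mbox{and put}\qquad
   \beta_L=i\sum_{j=1}^q\eta_j\wedge\bar\eta_j\,.
\end{equation}
The semipositive form $\beta_L$ does not depend on this choice.

\begin{introthm}\label{lower}
   Let $M_k=kL+P$ with $P$ outside a suitable pluripolar set, or let $M_k=k(L+P)$ with $P$ outside a suitable null set. Then the currents
   $$
      \frac{[W(M_k)]}{k\,h^0(X,M_k)}\qquad(k\gg0)
   $$
   have bounded mass, and each of their weak limit points $T$ satisfies
   $$
      T\ge\pi^*\beta_L\,.
   $$
\end{introthm}

For curves the two sides have equal mass, so the bound gives exactly the Mumford--Neeman limit. The version of the bound for families of flags is attained in every dimension (Example~\ref{abelian}).

In two respects these results fall short of what is known for curves. We do not remove the exceptional sets, so that, for instance, we treat the twisted pluricanonical bundles $kK_X+P$ but not $kK_X$ itself. And we prove convergence of the currents only under a cohomological condition (Corollary~\ref{convergence}).

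The proof regards the Wronskian as one section over $F\times\Pic^0(X)$ and maximizes its norm over the second factor. The curvature of the Poincar\'e bundle forces the current attached to this maximum to dominate $\beta_L$ up to an error $O(1/k)$. On the other hand, most line bundles come close to attaining the maximum. Letting the line bundle vary in the Jacobian is the classical idea for curves. Determinants of jets of complete linear series were recently used for volume bounds in \cite{DS26,LZ26}. The way in which we control exceptional parameters is borrowed from value distribution theory \cite{RS97,DS06}.

\section{Wronskians and Picard bundles}

Denote by $\ell_j$ the line bundle on $F$ with fibres $S_j/S_{j-1}$. A change of adapted coordinates replaces $z_j$ by a non-zero multiple of $z_j$ plus monomials that come later in our ordering. Therefore the order $\alpha$ of a section of $M$ at $\xi$ is well defined, and so is its leading term, which lies in the line
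$$
   \Lambda_\alpha=M_x\otimes\ell_{1,\xi}^{\alpha_1}\otimes\dots\otimes\ell_{n,\xi}^{\alpha_n}\,.
$$
Fix a very ample divisor $H$. The multiplicity of an effective divisor at a point is at most its degree, so
\begin{equation}\label{order-bound}
   |\alpha|\le M\cdot H^{n-1}\qquad\mbox{for all }\alpha\in\Gamma(M,\xi)\,.
\end{equation}
We need the Wronskian when the flag and the line bundle vary together.

\begin{proposition}\label{wronskian}
   Let $Y$ be a connected complex manifold, let $g:Y\to F$ be holomorphic, and let $\cM$ be a line bundle on $X\times Y$ whose restrictions $M_y$ all have $h^0(X,M_y)=N>0$. Let $E$ be the vector bundle with fibres $H^0(X,M_y)$, and let $\cM'$ be the pull-back of $\cM$ under $y\mapsto(\pi g(y),y)$.

   Then there are a set $\Gamma\subset\N^n$ and a non-zero holomorphic section $w$ of
   $$
      (\det E)^{-1}\otimes(\cM')^{N}\otimes\bigotimes_{j=1}^n g^*\ell_j^{\,a_j}\,,
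      \qquad a_j=\sum_{\alpha\in\Gamma}\alpha_j\,,
   $$
   such that $w(y)\ne0$ if and only if $\Gamma(M_y,g(y))=\Gamma$.
\end{proposition}

\begin{proof}
   Locally on $Y$ choose adapted coordinates that depend holomorphically on $y$, a trivialization of $\cM$ near the graph of $\pi g$, and a frame $s_1,\dots,s_N$ of $E$. The Taylor coefficient of $z^\alpha$ is then a holomorphic section $c_\alpha$ of $E^*$. The rank of the family $(c_\delta(y))_{\delta\le\alpha}$ equals
   $$
      r_\alpha(y)=\#\{\delta\in\Gamma(M_y,g(y)):\delta\le\alpha\}\,.
   $$
   Each function $r_\alpha$ takes its maximal value outside a proper analytic subset, and by \eqref{order-bound} only finitely many $\alpha$ matter. Hence all $r_\alpha$ are maximal on a dense open set $Y^\circ$, which is the locus where the order set has a certain value $\Gamma$. Put
   \begin{equation}\label{determinant}
      w=\det\big(c_\alpha(s_j)\big)_{\alpha\in\Gamma,\ 1\le j\le N}\,.
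   \end{equation}

   For $y\in Y^\circ$, leading terms identify the graded pieces of the order filtration of $E_y$ with the lines $\Lambda_\alpha$, $\alpha\in\Gamma$. This gives a canonical isomorphism
   $$
      \det E_y\longrightarrow\bigotimes_{\alpha\in\Gamma}\Lambda_\alpha\,.
   $$
   In a basis of $E_y$ consisting of sections with distinct orders, the matrix in \eqref{determinant} is triangular, with the leading coefficients on the diagonal. So $w(y)$ is the local expression of this isomorphism. Thus $w$ has no zeros on $Y^\circ$, and the local determinants obey the transition rule of the stated line bundle there. By continuity they obey it everywhere.

   Conversely, if $w(y)\ne0$, then the $c_\delta(y)$ with $\delta\in\Gamma$ are linearly independent. Every $r_\alpha(y)$ is then maximal, so that $y\in Y^\circ$.
\end{proof}

From now on we fix a connected complex manifold $B$ of dimension $m\ge1$, not necessarily compact, and a holomorphic map $g:B\to F$. We write $f=\pi g$. Applying the proposition to the constant family with fibre $M$, we get an effective divisor $W_B(M)$ on $B$. Its support is the set where $\Gamma(M,g(y))$ differs from its general value \emph{along $B$}. For $B=F$ it is the divisor $W(M)$ of the introduction.

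\begin{example}[Generalized Wronskians]
   Let $z_1,\dots,z_n$ be algebraically independent rational functions, and let $B\subset X$ be the Zariski open set where they are regular with independent differentials. They determine a field of flags over $B$. The divisor $W_B(M)$ now lives on $X$ itself: it is cut out by the generalized Wronskian $\det(\partial^\alpha s_j/\partial z^\alpha)_{\alpha\in\Gamma,\,j}$ of a basis of $H^0(X,M)$.
\end{example}

\begin{example}[Regular varieties]\label{regular}
   On $\PP^n$ one has $\Gamma(\cO(k),\xi)=\{\alpha:|\alpha|\le k\}$ for all $\xi$, so there are no Weierstrass flags. On $\PP^1\times\PP^1$ the flags not tangent to a ruling form a single open orbit of the connected automorphism group. No ample line bundle has a Weierstrass flag in this orbit.
\end{example}

Assume in the sequel that $q>0$ and that $L$ is ample. Put $A=\Pic^0(X)$, and let $\cP$ be the Poincar\'e bundle on $X\times A$, trivial on $\{x_0\}\times A$ for some $x_0\in X$. Its Chern class is a real class of type $(1,1)$ in $H^1(X)\otimes H^1(A)$, and it is a non-degenerate tensor, since $\cP$ is pulled back from the Poincar\'e bundle on $\Alb(X)\times A$. So there is a basis $\zeta_1,\dots,\zeta_q$ of $H^0(A,\Omega^1_A)$ such that $c_1(\cP)$ is represented by
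$$
   \gamma=i\sum_{j=1}^q\big(\eta_j\wedge\bar\zeta_j+\zeta_j\wedge\bar\eta_j\big)\,.
$$
We equip $A$ with the flat K\"ahler form
$$
   \vartheta=i\sum_{j=1}^q\zeta_j\wedge\bar\zeta_j
$$
and with the Haar probability measure $dP$.

Throughout, $k$ is large. By Kodaira vanishing the spaces $H^0(X,kL+P)$ are then the fibres of a vector bundle $E_k$ on $A$, the Picard bundle. Its rank is
$$
   N_k=\frac{L^n}{n!}\,k^n+O(k^{n-1})\,.
$$

\begin{proposition}\label{picard}
   There are translation invariant $(1,1)$-forms $\vartheta_k=\vartheta+O(1/k)$ on $A$ such that $c_1(E_k)$ is represented by $-\frac{N_k}{k}\,\vartheta_k$.
\end{proposition}

\begin{proof}
   By Grothendieck--Riemann--Roch, $c_1(E_k)$ is obtained by integrating $\frac12\gamma^2\,e^{kc_1(L)}\td(X)$ over $X$. Only the part of $\frac12\gamma^2$ that has type $(1,1)$ on $X$ contributes, and this part is
   $$
      \sum_{j,l}(i\,\eta_j\wedge\bar\zeta_j)\wedge(i\,\zeta_l\wedge\bar\eta_l)
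      =-\sum_{j,l}(i\,\eta_j\wedge\bar\eta_l)\wedge(i\,\zeta_l\wedge\bar\zeta_j)\,.
   $$
   By \eqref{normalization} the integral is an invariant form equal to
   $$
      -\frac{k^{n-1}}{(n-1)!}\cdot\frac{L^n}{n}\,\vartheta+O(k^{n-2})
      =-\frac{N_k}{k}\big(\vartheta+O(1/k)\big)\,. \qedhere
   $$
\end{proof}

\section{Density}

We write $dd^c=\frac i\pi\partial\bar\partial$. Given a smooth closed real $(1,1)$-form $\theta$, a function $u$ is called $\theta$-psh if $u+\rho$ is plurisubharmonic whenever $\theta=dd^c\rho$ locally.

Apply Proposition~\ref{wronskian} to $Y=B\times A$ and to the family $kL+P$. We obtain a set $\Gamma_k$ and a section $w_k$. If $w_k(\cdot,P)$ does not vanish identically, then $\Gamma_k$ is the general order set of $kL+P$ along $B$, and \eqref{determinant} shows that
\begin{equation}\label{slice}
   \operatorname{div}w_k(\cdot,P)=W_B(kL+P)\,.
\end{equation}
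We are interested in the currents
$$
   T_k(P)=\frac1{kN_k}\,[W_B(kL+P)]\,.
$$

Fix smooth Hermitian metrics on $L$ and on the $\ell_j$, with Chern forms $\omega$ and $\lambda_j$. By the $\partial\bar\partial$-lemma there are metrics on $\cP$ and on $(\det E_k)^{-1}$ with Chern forms $\gamma$ and $\frac{N_k}k\vartheta_k$. Using the induced norm, put
$$
   u_k=\frac1{kN_k}\log|w_k|\,.
$$
Define further
\begin{equation}\label{theta}
   b_{k,j}=\frac1{kN_k}\sum_{\alpha\in\Gamma_k}\alpha_j
   \qquad\mbox{and}\qquad
   \theta_k=f^*\omega+\sum_{j=1}^n b_{k,j}\,g^*\lambda_j\,.
\end{equation}
By the Poincar\'e--Lelong formula, $u_k$ is $\Theta_k$-psh on $B\times A$, where (omitting pull-backs)
\begin{equation}\label{Theta}
   \Theta_k=\theta_k+\frac1k\,\gamma+\frac1{k^2}\,\vartheta_k\,.
\end{equation}
Whenever \eqref{slice} applies, we have
\begin{equation}\label{slice-current}
   T_k(P)=\theta_k+dd^c u_k(\cdot,P)\,.
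\end{equation}

The main step concerns the function
$$
   v_k(y)=\max_{P\in A}u_k(y,P)\qquad(y\in B)\,.
$$

\begin{proposition}\label{envelope}
   The function $v_k$ is locally integrable, and the current $R_k=\theta_k+dd^cv_k$ satisfies
   $$
      R_k\ge\Big(1-\frac Ck\Big)f^*\beta_L\,,
   $$
   where $C$ depends only on $X$ and $L$.
\end{proposition}

\begin{proof}
   Since $e^{u_k}$ is continuous and $A$ is compact, $e^{v_k}$ is continuous. Choosing $P$ with $w_k(\cdot,P)\not\equiv0$, we see that $v_k$ is locally integrable, and finite outside a proper analytic subset.

   By Proposition~\ref{picard} there is a constant $C$ with $\vartheta_k\le(1+C/k)\vartheta$. Let $U\subset B$ be a coordinate ball. The holomorphic forms $f^*\eta_j$ are closed. Integrating them, we get a holomorphic map $t:U\to A$ with
   $$
      t^*\zeta_j=-k\,f^*\eta_j\qquad(1\le j\le q)\,.
   $$
   For $P\in A$ consider
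   $$
      \sigma_P:U\to B\times A\,,\qquad \sigma_P(y)=(y,P+t(y))\,.
   $$
   The forms $\zeta_j$ are translation invariant. Hence, for every $P$,
   $$
      \sigma_P^*\gamma=-2k\,f^*\beta_L
      \qquad\mbox{and}\qquad
      \sigma_P^*\vartheta=k^2f^*\beta_L\,.
   $$
   Inserting this into \eqref{Theta} gives
   $$
      \sigma_P^*\Theta_k\le\theta_k':=\theta_k-\Big(1-\frac Ck\Big)f^*\beta_L\,.
   $$
   So each function $u_k\circ\sigma_P$ is either $\theta'_k$-psh or identically $-\infty$. For fixed $y$ the point $P+t(y)$ runs through all of $A$, and therefore
   $$
      v_k|_U=\sup_{P\in A}\,u_k\circ\sigma_P\,.
   $$
   This supremum is upper semicontinuous, hence $\theta'_k$-psh. That is the assertion.
\end{proof}

Next we compare the individual slices with the maximum. Here the factor $1/k^2$ in \eqref{Theta} is decisive. We use the following uniform integrability result \cite[Proposition~2.1]{Tia87}:
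\begin{quote}\it
   On a compact K\"ahler manifold $(Z,\kappa)$ there are constants $a,C'>0$ such that $\int_Ze^{-a\phi}\,\kappa^{\dim Z}\le C'$ for all $\kappa$-psh functions $\phi$ with $\max\phi=0$.
\end{quote}
(It is stated there for $C^2$ functions. On our flat torus the general case follows by convolution and Fatou's lemma.)

\begin{proposition}\label{deviation}
   There are constants $a,C'>0$ and $2\vartheta$-psh functions $\psi_k\le0$ on $A$ with the following properties.
   \begin{itemize}
   \item[\rm(i)] $\displaystyle\int_Ae^{-a\psi_k}\,dP\le C'$ for all large $k$.
   \item[\rm(ii)] For every smooth compactly supported $(m-1,m-1)$-form $\chi$ on $B$ there is a constant $C_\chi$ such that
   $$
      \big|\langle T_k(P)-R_k,\chi\rangle\big|\le C_\chi\,\frac{|\psi_k(P)|}{k^2}
   $$
   for all large $k$ and all $P$ with $\psi_k(P)>-\infty$.
   \end{itemize}
\end{proposition}

\begin{proof}
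   We may assume that $\vartheta_k\le2\vartheta$. The restriction of $\Theta_k$ to $\{y\}\times A$ is $\vartheta_k/k^2$. So whenever $v_k(y)$ is finite, the function
   $$
      \phi_{k,y}(P)=k^2\big(u_k(y,P)-v_k(y)\big)
   $$
   is $2\vartheta$-psh with maximum $0$. By the result just quoted, there are $a,C'>0$, independent of $k$ and $y$, with $\int_Ae^{-a\phi_{k,y}}\,dP\le C'$.

   Fix a probability measure $\mu$ on $B$ with smooth positive density, and put
   $$
      \psi_k(P)=\int_B\phi_{k,y}(P)\,d\mu(y)\,.
   $$
   Jensen's inequality and Tonelli's theorem give (i). In particular $\psi_k\not\equiv-\infty$. As the integrands are non-positive, upper semicontinuity passes to the integral by Fatou's lemma, and the sub-mean value inequality passes to it by Tonelli's theorem. Thus $\psi_k$ is $2\vartheta$-psh.

   By construction
   $$
      \|u_k(\cdot,P)-v_k\|_{L^1(\mu)}=\frac{|\psi_k(P)|}{k^2}\,.
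   $$
   If this is finite, then $w_k(\cdot,P)\not\equiv0$, and \eqref{slice-current} yields
   $$
      \langle T_k(P)-R_k,\chi\rangle=\int_B\big(u_k(\cdot,P)-v_k\big)\,dd^c\chi\,.
   $$
   Since $\chi$ has compact support, $|dd^c\chi|\le C_\chi\,\mu$ for some constant $C_\chi$. This proves (ii).
\end{proof}

We can now prove the general form of the results stated in the introduction.

\begin{theorem}\label{general}
   There are a pluripolar set $A'\subset A$ and a null set $A''\subset A$ with the following property. Let $P_k=P$ with $P\notin A'$, or let $P_k=kP$ with $P\notin A''$. Then $T_k(P_k)-R_k$ tends weakly to zero, and
   \begin{equation}\label{liminf}
      \liminf_{k\to\infty}\,\langle T_k(P_k),\chi\rangle\ge\int_Bf^*\beta_L\wedge\chi
   \end{equation}
   for every positive smooth $(m-1,m-1)$-form $\chi$ with compact support.

   If the induced map $B\to\Alb(X)$ is not constant, then every non-empty open subset of $B$ meets $W_B(kL+P_k)$ for all large $k$.
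\end{theorem}

\begin{proof}
   By Proposition~\ref{deviation}(i) we have $\int_A|\psi_k|\,dP\le C'/a$. The partial sums of the series
   $$
      \Psi=\sum_{k\gg0}\frac{\psi_k}{k^2}
   $$
   therefore form a decreasing sequence of $4\vartheta$-psh functions with bounded integrals. So $\Psi$ is $4\vartheta$-psh, and $A'=\{\Psi=-\infty\}$ is pluripolar. For $P\notin A'$ the terms $\psi_k(P)/k^2$ tend to zero.

   Multiplication by $k$ preserves the Haar measure, so that also
   $$
      \int_A\sum_{k\gg0}\frac{|\psi_k(kP)|}{k^2}\,dP<\infty\,.
   $$
   Hence $\psi_k(kP)/k^2\to0$ for all $P$ outside a null set $A''$.

   In both cases Proposition~\ref{deviation}(ii) shows that $T_k(P_k)-R_k\to0$. Inequality \eqref{liminf} now follows from Proposition~\ref{envelope}.

   Suppose finally that $B\to\Alb(X)$ is not constant, and let $U\subset B$ be open and non-empty. One of the holomorphic forms $f^*\eta_j$ is non-zero, and it cannot vanish identically on $U$, because $B$ is connected. So there is a positive test form $\chi$ supported in $U$ with $\int_Bf^*\beta_L\wedge\chi>0$. By \eqref{liminf} we get $\langle T_k(P_k),\chi\rangle>0$ for all large $k$, and the divisor must then meet $U$.
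\end{proof}

The currents $R_k$ do not involve $P$. So the theorem shows in addition that all non-exceptional choices of $P$ lead to the same limit points.

\begin{proof}[Proof of Theorems~\ref{density} and~\ref{lower}]
   Apply Theorem~\ref{general} with $B=F$ and with $g$ the identity. Since $q>0$, the map $F\to\Alb(X)$ is not constant, which gives Theorem~\ref{density}. For large $k$ the positive current $T_k(P_k)$ is cohomologous to $\theta_k$ by \eqref{slice-current}. The numbers $b_{k,j}$ are bounded by \eqref{order-bound}, and $F$ is projective, so these currents have bounded mass. The inequality $T\ge\pi^*\beta_L$ follows from \eqref{liminf}.
\end{proof}

If the twist is allowed to depend on $k$, then it can be taken extremely small. This gives a statement about \emph{every} ample line bundle.

\begin{corollary}
   Suppose that $B\to\Alb(X)$ is not constant, and let $U\subset B$ be a non-empty open set. There is a constant $c>0$ such that for all large $k$ one can find $P_k\in A$, at distance at most $e^{-ck^2}$ from the origin, for which $W_B(kL+P_k)$ meets $U$.
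\end{corollary}

\begin{proof}
   Take $\chi$ as at the end of the proof of Theorem~\ref{general}. By Propositions~\ref{envelope} and~\ref{deviation}(ii) there is a $\delta>0$ such that, for large $k$, the divisor $W_B(kL+P)$ meets $U$ whenever $\psi_k(P)>-\delta k^2$. By Proposition~\ref{deviation}(i) the remaining $P$ form a set of measure at most $C'e^{-a\delta k^2}$. If $0<c<a\delta/(2q)$ and $k$ is large, then this set cannot contain a ball of radius $e^{-ck^2}$.
\end{proof}

\section{Equidistribution}

In this section $B$ is compact and K\"ahler, and $(P_k)$ is a sequence as in Theorem~\ref{general}. We determine the cohomology class of the limit currents. For this we use the equidistribution theorem for Okounkov bodies, in the following form (see \cite{LM09,Bou14}):
\begin{quote}\it
   For every flag $\xi$, the uniform probability measures on the sets $\frac1k\Gamma(kL,\xi)$ converge weakly to the normalized Lebesgue measure on a convex body $\Delta(L,\xi)\subset\R^n$.
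\end{quote}

\begin{proposition}\label{class}
   The barycenter $(b_1,\dots,b_n)$ of $\Delta(L,g(y))$ is the same for all very general $y\in B$. The currents $T_k(P_k)$ have bounded mass, and all their limit points lie in the class
   \begin{equation}\label{limit-class}
      f^*c_1(L)+\sum_{j=1}^nb_j\,g^*c_1(\ell_j)\,.
   \end{equation}
\end{proposition}

\begin{proof}
   Choose $k_0$ such that $k_0L+Q$ is globally generated for every $Q\in A$. Multiplying by a section of $k_0L+Q$ that does not vanish at $\pi(\xi)$, we see that
   $$
      \Gamma((k-k_0)L,\xi)\subset\Gamma(kL+Q,\xi)
   $$
   for all $\xi$ and $Q$. The two sets differ by $O(k^{n-1})$ elements, each of size $O(k)$ by \eqref{order-bound}. For very general $y$ we have $\Gamma(kL+P_k,g(y))=\Gamma_k$ for all large $k$. Consequently the vector $(b_{k,1},\dots,b_{k,n})$ of \eqref{theta} converges to the barycenter of $\Delta(L,g(y))$, which is therefore independent of $y$. As $T_k(P_k)$ is cohomologous to $\theta_k$ for large $k$, the remaining assertions follow.
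\end{proof}

\begin{corollary}\label{convergence}
   If $f^*\beta_L$ represents the class \eqref{limit-class}, then $T_k(P_k)$ converges weakly to $f^*\beta_L$.
\end{corollary}

\begin{proof}
   The sequence is relatively compact. If $T$ is a limit point, then $T-f^*\beta_L$ is closed, positive by \eqref{liminf}, and cohomologous to zero. Its mass with respect to a K\"ahler form vanishes, so $T=f^*\beta_L$.
\end{proof}

\begin{example}[Curves]
   Let $X=B=F$ be a curve of genus $q>0$, and let $d=\deg L$. Here $\ell_1=K_X$ and $\Delta(L,\xi)=[0,d]$. The class \eqref{limit-class} has degree
   $$
      d+\frac d2\,(2q-2)=dq=\int_X\beta_L\,.
   $$
   So Corollary~\ref{convergence} applies, and the limit is $dq$ times the Bergman probability measure. In this case one knows from \cite{Nee84} that convergence holds for the multiples of every ample line bundle.
\end{example}

\begin{example}[Abelian varieties]\label{abelian}
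   Let $X$ be an abelian variety, let $f:B\to X$ be any holomorphic map, and let $g$ be given by a translation invariant flag. Then the bundles $g^*\ell_j$ are trivial. The invariant representative of $c_1(L)$ can be written as $i\sum\eta_j\wedge\bar\eta_j$, and these forms $\eta_j$ satisfy \eqref{normalization}. Hence this representative is $\beta_L$, and Corollary~\ref{convergence} gives
   $$
      T_k(P_k)\longrightarrow f^*\beta_L\,.
   $$
   Thus equality occurs in \eqref{liminf} in every dimension.
\end{example}

Two questions remain open for $n\ge2$:
\begin{itemize}
\item Can the exceptional sets in Theorem~\ref{density} be taken to be empty?
\item Do the currents $R_k$ always converge? By Theorem~\ref{general} this is equivalent to the convergence of the normalized Weierstrass divisors for almost all twists.
\end{itemize}

\begin{thebibliography}{99}\footnotesize\itemsep=0cm\parskip=0cm

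\bibitem{Ami14}
   Amini, O.:
   Equidistribution of Weierstrass points on curves over non-Archimedean fields.
   arXiv:1412.0926

\bibitem{Bou14}
   Boucksom, S.:
   Corps d'Okounkov.
   S\'eminaire Bourbaki, Exp.~1059, Ast\'erisque 361 (2014), 1--41

\bibitem{DS26}
   Datar, V., Seshadri, H.:
   Volume comparison and rigidity for positive holomorphic sectional curvature.
   arXiv:2608.15850

\bibitem{DS06}
   Dinh, T.-C., Sibony, N.:
   Distribution des valeurs de transformations m\'eromorphes et applications.
   Comment. Math. Helv. 81 (2006), 221--258

\bibitem{Iit79}
   Iitaka, S.:
   Weierstrass forms associated with linear systems.
   Adv. Math. 33 (1979), 14--30

\bibitem{LM09}
   Lazarsfeld, R., Musta\c t\u a, M.:
   Convex bodies associated to linear series.
   Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 783--835

\bibitem{LZ26}
   Lyu, K., Zhang, K.:
   Quantized volume comparison for Fano manifolds, II.
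   arXiv:2608.17397

\bibitem{Mum75}
   Mumford, D.:
   Curves and their Jacobians.
   University of Michigan Press, 1975

\bibitem{Nee84}
   Neeman, A.:
   The distribution of Weierstrass points on a compact Riemann surface.
   Ann. of Math. (2) 120 (1984), 317--328

\bibitem{Oga73}
   Ogawa, R.H.:
   On the points of Weierstrass in dimensions greater than one.
   Trans. Amer. Math. Soc. 184 (1973), 401--417

\bibitem{Ols72}
   Olsen, B.A.:
   On higher-order Weierstrass points.
   Ann. of Math. (2) 95 (1972), 357--364

\bibitem{RS97}
   Russakovskii, A., Shiffman, B.:
   Value distribution for sequences of rational mappings and complex dynamics.
   Indiana Univ. Math. J. 46 (1997), 897--932

\bibitem{Tia87}
   Tian, G.:
   On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$.
   Invent. Math. 89 (1987), 225--246

\end{thebibliography}
\end{document}
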